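\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\BB}{\mathbf{B}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\asc}{\operatorname{asc}}

\title{Cutoff for the shuffles in the descent algebra\\ of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex combination of the normalized $\BB$-basis elements of Solomon's descent algebra is a card shuffle. For an arbitrary sequence of such shuffles, we give a necessary and sufficient condition for total variation cutoff, and we find the cutoff time. Nothing is assumed about the number of piles or their sizes. In particular, every element of the $\BB$-basis has cutoff as soon as its mixing time diverges. The answer depends only on the diagonal entries of the shuffle in the left-to-right minima basis.

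\medskip\noindent\textbf{R\'esum\'e.}
Toute combinaison convexe des \'el\'ements normalis\'es de la base $\BB$ de l'alg\`ebre de Solomon d\'efinit un battage de cartes. Pour une suite quelconque de tels battages, nous donnons une condition n\'ecessaire et suffisante de convergence abrupte en variation totale, et nous calculons le temps de m\'elange, sans hypoth\`ese sur le nombre ni sur la taille des paquets.
\end{abstract}

\section{Introduction}

Let $S_n$ be the group of permutations of $[n]=\{1,\dots,n\}$. A composition $\alpha=(\alpha_1,\dots,\alpha_k)$ of $n$ cuts $[n]$ into consecutive blocks of sizes $\alpha_1,\dots,\alpha_k$. Write $\BB_\alpha\in\mathbb R[S_n]$ for the sum of the permutations that are increasing on every block. These elements form a basis of Solomon's \emph{descent algebra} \cite{Sol76}. With $\alpha!=\prod_j\alpha_j!$, the element
\[
\UU_\alpha=\frac{\alpha!}{n!}\,\BB_\alpha
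\]
is a probability distribution on $S_n$. It describes cutting a deck into piles of sizes $\alpha_j$ and interleaving the piles uniformly at random. By a \emph{shuffle} we mean an element
\[
\QQ=\sum_\alpha Q(\alpha)\,\UU_\alpha ,
\]
where $Q$ is a probability distribution on the compositions of $n$ with $Q((n))<1$. These are the $S_n$-invariant walks of Bidigare, Hanlon and Rockmore \cite{BHR99}. They include riffle shuffles and top-to-random shuffles.

Grinberg and Vassilieva \cite{GV26} constructed a basis of the group algebra, the left-to-right minima basis, in which all shuffles act triangularly, so that their eigenvalues can be read off. A main reason for studying these eigenvalues is to learn how many shuffles it takes to mix a deck. However, the operators are in general not normal, and the bound that the eigenvalues give is not always sharp.

Our purpose is to answer the mixing question for every shuffle. We show that cutoff occurs exactly when a Lindeberg-type condition holds, and that it then occurs at an explicit time. The expression for this time was found by Sellke \cite{Sel22} and by Sellke, Shi and Wang \cite{SSW25} for a fixed number of piles with a limiting law of proportions. We prove it without these restrictions.

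Section~\ref{sec.words} describes products of shuffles by random words. Section~\ref{sec.main} states the main theorem, compares it with earlier work, and proves its easy half. Section~\ref{sec.tools} develops the tools for the hard half, which is proved in Section~\ref{sec.proof}. We return to eigenvalues in Section~\ref{sec.evals} and end with some questions.

\section{Shuffles and random words}
\label{sec.words}

\subsection{Compositions and ties}

The \emph{proportions} of a composition $\alpha$ of $n$ are $p_j(\alpha)=\alpha_j/n$. A position $i\in[n-1]$ is a \emph{tie} of $\alpha$ if $i$ and $i+1$ lie in the same block. Thus $\UU_\alpha$ is uniform on the permutations with an ascent at every tie. One can sample from it by taking $n$ independent uniform real numbers, sorting them within each block, and recording their ranks.

For $J\subseteq[n-1]$, let $W_J$ be the subgroup generated by the transpositions $(i\ \ i{+}1)$ with $i\in J$. If $J$ is the set of ties of $\alpha$, then $|W_J|=\alpha!$.

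We write $\uu=\UU_{(1,\dots,1)}$ for the uniform distribution and $\|\cdot\|$ for total variation distance. The falling factorial is $(x)_r=x(x-1)\cdots(x-r+1)$. The phrase \emph{with high probability} means with probability tending to $1$ as $n\to\infty$.

\subsection{Products in the $\BB$-basis}

Let $\alpha^1,\dots,\alpha^t$ be compositions of $n$. Fill an $n\times t$ array with independent columns, the $i$-th column being a uniformly random arrangement of $\alpha^i_1$ letters $1$, $\alpha^i_2$ letters $2$, and so on. We call the rows the \emph{words} of the $n$ cards. For a word $z=z_1\cdots z_t$, let $N_z$ be the number of cards with word $z$, and put
\[
q_z=\prod_i p_{z_i}(\alpha^i),\qquad q_{\max}=\max_z q_z .
\]
Sort the cards lexicographically by their words. The nonzero numbers $N_z$, in this order, form a random composition $\gamma$. Let $J$ be its set of ties.

\begin{lem}\label{lem.words}
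We have $\UU_{\alpha^t}\cdots\UU_{\alpha^1}=\EE\,\UU_\gamma$.
\end{lem}

\begin{proof}
Solomon's formula (see \cite[\S2.2]{GV26}) says that $\BB_{\alpha^2}\BB_{\alpha^1}=\sum_M\BB_{\operatorname{read}(M)}$. Here $M$ runs over the nonnegative integer matrices with row sums $\alpha^1$ and column sums $\alpha^2$, and $\operatorname{read}(M)$ lists the nonzero entries row by row. For $t=2$, the matrix $(N_{jj'})$ equals $M$ with probability $\alpha^1!\,\alpha^2!/(n!\prod M_{jj'}!)$. This gives the claim for $t=2$, and the general case follows by induction.
\end{proof}

\begin{lem}\label{lem.moments}
\textbf{(a)} We have $\EE N_z=nq_z$ and $\EE (N_z)_r\le (nq_z)^r$ for all $r\geq1$. In particular, $\operatorname{Var}N_z\le nq_z$ and $\EE|J|\le n^2\sum_z q_z^2$.

\textbf{(b)} Let $D_i$ be a set of letters for each column $i$. Let $X$ count the unordered pairs of cards that have the same word, this word lying in $D_1\times\cdots\times D_t$. Then
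\[
\EE X=\binom n2\prod_i\rho_i,\qquad\text{where }\rho_i=\sum_{j\in D_i}\frac{(\alpha^i_j)_2}{(n)_2}.
\]
If $t$ is fixed and $\EE X/(1+nq_{\max})\to\infty$, then $X\ge\frac12\EE X$ with high probability.
\end{lem}

\begin{proof}
\textbf{(a)} Any $r$ given cards all have letter $j$ in column $i$ with probability $(\alpha^i_j)_r/(n)_r\le p_j(\alpha^i)^r$, with equality if $r=1$. Also $|J|\le\sum_z(N_z)_2$.

\textbf{(b)} The formula for $\EE X$ is immediate. In column $i$, two disjoint pairs both satisfy the required condition with probability at most $\rho_i^2(n)_2^2/(n)_4=(1+O(1/n))\rho_i^2$. Two pairs sharing one card do so with probability at most $\rho_i\max_jp_j(\alpha^i)$. Hence
\[
\EE X^2\le(1+o(1))(\EE X)^2+(1+2nq_{\max})\EE X,
\]
and Chebyshev's inequality applies.
\end{proof}

Two simple bounds follow. Since $\UU_\gamma=\uu$ when $J$ is empty,
\begin{equation}\label{eq.coupling}
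\|\EE\,\UU_\gamma-\uu\|\le\PP(J\ne\varnothing)\le n^2\sum_zq_z^2 .
\end{equation}
Next, let $\mathcal T_0$ be the set of permutations that have $\lceil\log n\rceil$ consecutive increasing entries. Then $\uu(\mathcal T_0)\le n/\lceil\log n\rceil!\to0$, whereas $\UU_\gamma(\mathcal T_0)=1$ if $\gamma$ has a part of size at least $\log n$. By Lemma~\ref{lem.moments}\,\textbf{(a)}, for each fixed $c>0$,
\begin{equation}\label{eq.run}
nq_{\max}\ge n^c\quad\Longrightarrow\quad \gamma\text{ has a part of size at least $\log n$ with high probability.}
\end{equation}

\section{The cutoff time of a shuffle}
\label{sec.main}

\subsection{The parameters of a shuffle}

For a composition $\alpha$ and a real number $u\ge1$, put
\[
\psi_\alpha(u)=-\log\sum_jp_j(\alpha)^u,\qquad \chi_\alpha=-\log\max_jp_j(\alpha).
\]
The function $\psi_\alpha$ is concave, vanishes at $1$, and is strictly increasing unless $\alpha=(n)$. Moreover,
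\begin{equation}\label{eq.basic}
\chi_\alpha\le\psi_\alpha(2)\le2\chi_\alpha,\qquad \psi_\alpha(2)\le\log n,\qquad \psi_\alpha(3)\le2\psi_\alpha(2)\le\psi_\alpha(4)\le3\psi_\alpha(2).
\end{equation}

\begin{defn}
Let $\QQ$ be a shuffle, and let $\alpha$ have law $Q$. Put $\psi(u)=\EE\psi_\alpha(u)$ and $\chi=\EE\chi_\alpha$. Let $\theta_*\in[3,4]$ be the unique solution of $\psi(\theta_*)=2\psi(2)$. Set
\[
t_0=\frac{\log n}{\psi(2)},\qquad
t_*=\max\left\{\frac{3+\theta_*}{4\psi(2)},\ \frac1\chi\right\}\log n .
\]
\end{defn}

By \eqref{eq.basic}, we have $\frac32t_0\le t_*\le2t_0$. The random variable $\xi=\psi_\alpha(2)/\log n$ lies in $[0,1]$ and has mean $1/t_0$.

From now on we consider one shuffle $\QQ=\QQ_n$ for each $n$, and we drop the index $n$. For real $t\geq0$ let $d(t)=\|\QQ^{\lfloor t\rfloor}-\uu\|$, a nonincreasing function of $t$. The sequence has \emph{cutoff at time $t_n$} if, for every $\varepsilon\in(0,1)$,
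\[
d((1-\varepsilon)t_n)\to1\qquad\text{and}\qquad d((1+\varepsilon)t_n)\to0 .
\]
The mixing time always has the order of $t_0$.

\begin{proposition}\label{prop.order}
For all integers $t\geq1$ and all shuffles, $1-2t/t_0-o(1)\le d(t)\le 6t_0/t+1/n$, where the term $o(1)$ depends only on $n$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem.words} to independent compositions $\alpha^1,\dots,\alpha^t$ of law $Q$. Let $Z$ be the sum of the corresponding values of $\xi$. Then $\EE Z=t/t_0$ and $\operatorname{Var}Z\le t/t_0$. We have $\sum_z q_z^2=n^{-Z}$ and $q_{\max}\ge n^{-Z}$. So \eqref{eq.coupling} gives
\begin{equation}\label{eq.Z}
d(t)\le\PP(Z<3)+1/n,
\end{equation}
and \eqref{eq.run} gives $d(t)\ge\PP(Z\le\frac12)-o(1)$. The inequalities of Chebyshev and Markov finish the proof.
\end{proof}

\subsection{The criterion for cutoff}

By Proposition~\ref{prop.order}, the case of interest is $t_0\to\infty$, since otherwise a bounded number of shuffles suffices along a subsequence.

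\begin{theorem}\label{thm.main}
A sequence of shuffles with $t_0\to\infty$ has cutoff if and only if
\begin{equation}\label{eq.L}
\EE\bigl[\psi_\alpha(2)^2\bigr]=o\bigl(\log n\cdot\EE[\psi_\alpha(2)]\bigr).\tag{L}
\end{equation}
If \eqref{eq.L} holds, it has cutoff at time $t_*$.
\end{theorem}

Condition \eqref{eq.L} reads $\EE\xi^2=o(\EE\xi)$. It says that a single step is unlikely to do a fixed fraction of the mixing. For a nonrandom $\alpha$, it is the same as $t_0\to\infty$.

\begin{corollary}
For every sequence of compositions $\alpha\neq(n)$, the shuffles $\UU_\alpha$ have cutoff at time $t_*$, provided that $t_0\to\infty$.
\end{corollary}

\begin{example}
\textbf{(a)} Cut the deck into $k=n^{o(1)}$ piles of nearly equal sizes, where $k\geq2$. Then $\psi(u)\sim(u-1)\log k$ and $\theta_*\to3$, so $t_*\sim\frac32\log_kn$.

\textbf{(b)} Suppose that one pile holds all but $r$ cards, where $1\le r=o(n)$. Then $\psi(2)\sim2r/n$ and $\chi\sim r/n$, so $t_*\sim(n/r)\log n$.

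\textbf{(c)} With probability $1/\log n$, cut into $k$ nearly equal piles, and otherwise cut into two. This shuffle has cutoff if and only if $k=n^{o(1)}$.
\end{example}

Several cases of Theorem~\ref{thm.main} are known. Bayer and Diaconis \cite{BD92} treated the symmetric riffle shuffle, and Diaconis, Fill and Pitman \cite{DFP92} treated top-to-random shuffles, both with finer precision than ours. For biased multinomial cuts, Lalley \cite{Lal00} proved lower bounds and Sellke \cite{Sel22} proved cutoff. Sellke, Shi and Wang \cite{SSW25} extended this to a fixed number of piles whose proportions converge to a nontrivial law; they also allow certain dependent cuts, which we do not consider. To our knowledge, the criterion \eqref{eq.L} is new, as is the validity of the formula for $t_*$ for arbitrary shuffles.

Two ideas in our proof come from these papers. The lower bound counts ascents in suitable windows, which are the ``cold spots'' of \cite{Lal00,Sel22}. The upper bound controls the common ties of two independent shuffles, as in \cite{Sel22}. The generality comes from three other steps: a reduction to boundedly many shuffles, a comparison with Poisson processes that costs only a constant factor per tie, and an estimate on a tree of intervals.

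The necessity of \eqref{eq.L} is easy, and we prove it now.

\begin{proof}[Proof of necessity]
Suppose that $\EE\xi^2\ge2c\,\EE\xi$ along a subsequence, for some $c>0$. Since $\xi^2\le c\xi+\mathbf 1_{\xi>c}$, we get $\PP(\xi>c)\ge c/t_0$. So, with probability bounded away from $0$, at least $3/c$ of the first $\lfloor t_0/16\rfloor$ steps have $\xi>c$. By \eqref{eq.Z}, the distance $d(t_0/16)$ stays away from $1$ along the subsequence.

On the other hand, $d(t_0/4)\ge\frac12-o(1)$ by Proposition~\ref{prop.order}. A cutoff time would therefore be at least $t_0/8$ for large $n$. This would force $d(t_0/16)\to1$, a contradiction.
\end{proof}

\section{Regular compositions and Poisson ties}
\label{sec.tools}

\subsection{Reduction to boundedly many steps}

Assume \eqref{eq.L}. Fix an integer $K\ge20$ and put $\tau=\lfloor t_*/K\rfloor$. We shall prove that
\begin{equation}\label{eq.goal}
d((K-2)\tau)\to1\qquad\text{and}\qquad d((K+4)\tau)\to0 .
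\end{equation}
It is enough to do so along a subsequence of any given subsequence. Hence we may assume that the limits
\[
a=\lim\frac{\tau\psi(2)}{\log n},\qquad b=\lim\frac{\tau\chi}{\log n},\qquad\theta=\lim\theta_*
\]
exist. They satisfy
\begin{equation}\label{eq.ab}
0<b\le a\le2b,\qquad a\le\frac2K\le\frac1{10},\qquad3\le\theta\le4,\qquad
\max\left\{\frac{3+\theta}{4a},\frac1b\right\}=K .
\end{equation}
Constants may depend on $K$ from now on.

\begin{lem}\label{lem.regular}
There are sets $\Reg_n$ of compositions of $n$, closed under reversal, such that
\begin{equation}\label{eq.regular}
\sum_jp_j(\beta)^2=n^{-a+o(1)},\qquad\sum_jp_j(\beta)^\theta=n^{-2a+o(1)},\qquad\max_jp_j(\beta)=n^{-b+o(1)}
\end{equation}
uniformly for $\beta\in\Reg_n$, and such that $\QQ^\tau=\EE\,\UU_\beta$ for a random composition $\beta$ that lies in $\Reg_n$ with high probability.
\end{lem}

\begin{proof}
Let $\beta$ be the composition of Lemma~\ref{lem.words} for independent $\alpha^1,\dots,\alpha^\tau$ of law $Q$. It suffices to prove that the three exponents in \eqref{eq.regular} converge in probability.

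Let $u\in\{2,\theta\}$. By \eqref{eq.basic}, the sums $\sum_i\psi_{\alpha^i}(u)/\log n$ and $\sum_i\chi_{\alpha^i}/\log n$ have variance at most $9\tau\EE\xi^2=o(\tau\EE\xi)=o(1)$. Concavity gives $|\psi(\theta)-\psi(\theta_*)|\le|\theta-\theta_*|\psi(2)$. So, with high probability,
\[
\sum_zq_z^2=n^{-a+o(1)},\qquad\sum_zq_z^\theta=n^{-2a+o(1)},\qquad q_{\max}=n^{-b+o(1)} .
\]
We condition on such $\alpha^i$, and use Lemma~\ref{lem.moments}\,\textbf{(a)} to replace $q_z$ by $N_z/n$.

Put $x=nq_z$. Then $\EE N_z^4\le15\max\{x,x^4\}$, whence $\EE N_z^u\le15(x+x^u)$. Thus $\EE\sum_z(N_z/n)^u\le15(n^{-1}+\sum_zq_z^u)$, and Markov's inequality gives the upper bounds for the two sums.

For the lower bounds, note that the words with $q_z<n^{-1/2}$ contribute at most $n^{-1/2}=o(\sum_zq_z^u)$ to $\sum_zq_z^u$. Each other word has $N_z<nq_z/2$ with probability at most $4n^{-1/2}$. By Markov's inequality, the words for which this happens contribute $o(\sum_zq_z^u)$ with high probability. Hence $\sum_z(N_z/n)^u\ge2^{-u-1}\sum_zq_z^u$ with high probability. Likewise $\max_zN_z\ge nq_{\max}/2$.

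Finally, fix $\varepsilon>0$ and an integer $r>1/\varepsilon$, and put $y=n^{1+\varepsilon}q_{\max}$. Then
\[
\PP\bigl(\max_zN_z\ge y\bigr)\le\sum_z\frac{(nq_z)^r}{(y)_r}=O(n^{1-r\varepsilon})\to0.\qedhere
\]
\end{proof}

We call the elements of $\Reg_n$ \emph{regular}. All error terms below are uniform over regular compositions.

\subsection{Two comparisons}

Write $\Po(x;k)=e^{-x}x^k/k!$. The numbers $\Po(k;k)$ decrease with $k$, are at most $(k+1)^{-1/2}$, and are at least $1/(3\sqrt k)$ for $k\ge1$. From $\log y\le2(\sqrt y-1)$ we obtain
\begin{equation}\label{eq.po}
\Po(x;k)\le(k+1)^{-1/2}e^{-(\sqrt x-\sqrt k)^2}.
\end{equation}
In particular $\Po(x;k)\le2/\sqrt x$, as one sees by separating the cases $k\ge x/4$ and $k<x/4$.

\begin{lem}\label{lem.compare}
\textbf{(a)} Draw $m\le n/2$ balls from an urn with $n$ balls of at most $c$ colours. Each sequence of colours is at most $9^c$ times as likely without replacement as with replacement.

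\textbf{(b)} Let $m\geq2$ and $r\le m/2+1$. The joint density of the $r$ smallest of $m$ independent uniform points of $[0,m)$ is at most $5$ times the joint density of the first $r$ points of a Poisson process of rate $1$.
\end{lem}

\begin{proof}
\textbf{(a)} Suppose that colour $j$ occurs $n_j\ge1$ times in the urn and $m_j\le n_j$ times in the sequence. With $y=1-m/n\ge\frac12$, the ratio of the two probabilities is
\[
\frac{n^m}{(n)_m}\prod_j\frac{(n_j)_{m_j}}{n_j^{m_j}}
=\frac{\Po(n;n)}{\Po(n-m;n-m)}\prod_j\frac{\Po(yn_j;n_j-m_j)}{\Po(n_j;n_j)} .
\]
The first factor on the right is at most $1$, and each of the others is at most $6\sqrt2<9$.

\textbf{(b)} If the $r$-th point is $x<m$, the two densities are $(m)_rm^{-r}(1-x/m)^{m-r}$ and $e^{-x}$. Their ratio is $\Po(m-x;m-r)/\Po(m;m)\le3\sqrt{m/(m-r+1)}<5$.
\end{proof}

\subsection{Ties of a Poisson process}

Put $L=K+3$. Let $\beta^1,\dots,\beta^L$ be regular, and let $2\le m\le n$. Divide $[0,m)$ into consecutive intervals in the proportions of $\beta^1$. Divide each of these in the proportions of $\beta^2$, and continue in this way. We obtain a tree of intervals with root $[0,m)$. A node $v$ has a depth $|v|\in\{0,\dots,L\}$ and a length $\ell_v$. The nodes of depth $L$ are the \emph{leaves}.

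Let $T_1<T_2<\cdots$ be a Poisson process of rate $1$ on $[0,\infty)$. Let $J_m$ be the set of indices $i$ such that $T_i$ and $T_{i+1}$ lie in the same leaf.

\begin{lem}\label{lem.poisson}
Fix $\lambda\geq1$. For large $n$ and all $m\in\{2,\dots,n\}$,
\[
\sum_S\lambda^{|S|}\,\PP(S\subseteq J_m)^2\le1+\frac mn\,n^{-b},
\]
where $S$ runs over the finite sets of positive integers.
\end{lem}

\begin{proof}
Let $\ell(x)$ be the length of the leaf containing $x$, with $\ell(x)=0$ for $x\ge m$. Let $\Gamma_r$ be a sum of $r$ independent standard exponential variables, and put
\[
\kappa=\sup_{x\ge0}\ \sum_{r\ge0}\bigl(\EE\,\ell(x+\Gamma_r)\bigr)^2 .
\]

\emph{Step 1: reduction to $\kappa$.} Take an independent copy $T'_i,J'_m$ of the process. For $i\geq0$, let $\mathcal F_i$ be generated by the first $i+1$ points of both copies. The events $j\in J_m\cap J'_m$ with $j\le i$ lie in $\mathcal F_i$. Given $T_1,\dots,T_j$, we have $j\in J_m$ with probability at most $\ell(T_j)$. By the Cauchy--Schwarz inequality, the expected number of elements $j>i$ of $J_m\cap J'_m$, given $\mathcal F_i$, is therefore at most $\kappa$.

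Conditioning successively on the elements of $S$, as in Khas'minskii's lemma, we get
\[
\sum_{|S|=k}\PP(S\subseteq J_m)^2=\sum_{|S|=k}\PP(S\subseteq J_m\cap J_m')\le\kappa^k .
\]
So the lemma will follow from
\begin{equation}\label{eq.kappa}
\kappa\le\frac mn\,n^{-2b+o(1)} .
\end{equation}

\emph{Step 2: reduction to windows.} By \eqref{eq.regular}, for every node $v$ and every depth $e\ge|v|$,
\begin{equation}\label{eq.tree}
\ell_v\le mn^{-b|v|+o(1)},\qquad
\int_v\ell\le\ell_v^2\,n^{-a(L-|v|)+o(1)},\qquad
\sum_{v'\subseteq v,\ |v'|=e}\ell_{v'}^\theta\le\ell_v^\theta\,n^{-2a(e-|v|)+o(1)} .
\end{equation}
As $bK\ge1$, the leaves have length at most $(m/n)n^{-3b+o(1)}<1$. This takes care of the term $r=0$ in $\kappa$.

Fix $x\geq0$. For $k\ge0$, let $A_k$ be the integral of $\ell$ over the \emph{window} $[x+k^2,x+(k+1)^2)$. The density of $\Gamma_{r+1}$ at $y$ is $\Po(y;r)$, so \eqref{eq.po} gives
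\[
\EE\,\ell(x+\Gamma_{r+1})\le\frac C{\sqrt{r+1}}\sum_ke^{-|k-\sqrt r|}A_k .
\]
We square this and apply the Cauchy--Schwarz inequality with the weights $e^{-|k-\sqrt r|}$. Since $\sum_re^{-|k-\sqrt r|}/(r+1)=O(1/(k+1))$, we find
\[
\sum_{r\ge1}\bigl(\EE\,\ell(x+\Gamma_r)\bigr)^2\le C'\sum_{h=1,2,4,\dots}E_h,
\qquad\text{where }E_h=\frac1h\sum_{h\le k+1<2h}A_k^2 .
\]
We have $E_h=0$ unless $(h-1)^2<m$. So only $O(\log n)$ values of $h$ matter, and they satisfy $h^2\le4m$. Fix one of them. The windows that occur in $E_h$ have lengths between $h$ and $4h$, and they lie in $I=[x,x+4h^2)$.

\emph{Step 3: the estimate on the tree.} For $y\ge1$, let $\mathcal L(y)$ consist of the nodes that are maximal among those of depth at least $1$ and length at most $y$. These nodes partition $[0,m)$.

The nodes of $\mathcal L(h)$ that meet a given window have total length at most $6h$, and each of them meets at most two of our windows. By \eqref{eq.tree} and the Cauchy--Schwarz inequality,
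\begin{equation}\label{eq.Eh}
E_h\le n^{o(1)}\sum_{v\in\mathcal L(h),\ v\cap I\ne\varnothing}\ell_v^3\,n^{-2a(L-|v|)} .
\end{equation}
Each such $v$ lies in a node $s\in\mathcal L(h^2)$ that meets $I$. Fix $s$ and put $j=|s|$. We claim that the nodes $v\subseteq s$ contribute at most
\begin{equation}\label{eq.s}
\ell_s\,h^{1+\theta}\,n^{-2a(L-1-j)+o(1)}
\end{equation}
to the sum in \eqref{eq.Eh}.

If $\ell_s\le h$, then $v=s$ is the only such node, and the claim is clear. Otherwise, each $v\subseteq s$ has a parent $v'\subseteq s$ with $\ell_{v'}>h$. The cubes of the lengths of the children of $v'$ add up to at most $\ell_{v'}^3\le h^{3-\theta}\ell_{v'}^\theta$. By \eqref{eq.tree}, the nodes $v$ of depth $e+1$ therefore contribute at most
\[
h^{3-\theta}\,\ell_s^\theta\,n^{-2a(e-j)}\,n^{-2a(L-e-1)+o(1)} .
\]
Since $\ell_s\le h^2$ and there are at most $L$ depths, this proves the claim.

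The nodes $s$ that meet $I$ have total length at most $6h^2$. The parent of $s$ has length at least $h^2/4$; for the root this is the inequality $h^2\le4m$. Hence $h^2\le mn^{-b(j-1)+o(1)}$. Summing \eqref{eq.s}, we obtain
\[
E_h\le\frac mn\,\max_{1\le j\le L}n^{g(j)+o(1)},\qquad
\text{where }g(j)=\frac{3+\theta}2\bigl(1-b(j-1)\bigr)-2a(L-1-j).
\]
The function $g$ is affine. By \eqref{eq.ab},
\[
g(1)\le2aK-2a(K+1)=-2a\le-2b,\qquad g(L)\le-6b+2a\le-2b .
\]
This proves \eqref{eq.kappa}.
\end{proof}

\section{Proof of the main theorem}
\label{sec.proof}

We keep the notation of Section~\ref{sec.tools}, and first treat products of regular compositions.

\begin{proposition}\label{prop.upper}
If $\beta^0,\beta^1,\dots,\beta^{K+3}$ are regular, then $\|\UU_{\beta^{K+3}}\cdots\UU_{\beta^0}-\uu\|\to0$.
\end{proposition}

\begin{proof}
We use the words of Lemma~\ref{lem.words}, with columns numbered $0,\dots,L$. The letter in column $0$ is the \emph{pile} of a card, and the other letters form its \emph{suffix}. After sorting, each pile occupies a fixed interval of positions. Let $J'$ be an independent copy of $J$.

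\emph{Step 1: the second moment.} Let $G$ be the event that all parts of $\gamma$ are at most $K$. Since $nq_{\max}\le n^{-4b+o(1)}$ and $bK\ge1$, Lemma~\ref{lem.moments}\,\textbf{(a)} gives
\[
\PP(G^c)\le\sum_z(nq_z)^{K+1}\le n(nq_{\max})^K\to0 .
\]
If $\gamma,\gamma'$ have the sets of ties $J,J'$, then
\[
n!\sum_w\UU_\gamma(w)\UU_{\gamma'}(w)=\frac{|W_J|\,|W_{J'}|}{|W_{J\cup J'}|}\le|W_{J\cap J'}| ,
\]
because $W_JW_{J'}\subseteq W_{J\cup J'}$ and $W_J\cap W_{J'}=W_{J\cap J'}$. On $G$, the right side is at most $K^{|J\cap J'|}$. So $\nu=\EE[\UU_\gamma\mid G]$ satisfies
\[
4\|\nu-\uu\|^2\le n!\sum_w\nu(w)^2-1\le\PP(G)^{-2}\,\EE K^{|J\cap J'|}-1 .
\]
It remains to prove that $\EE K^{|J\cap J'|}\to1$.

\emph{Step 2: six classes of positions.} The piles have size $o(n)$, so we can divide them into three groups, each with at most $n/2$ cards. In a pile of size $m$, number the possible ties from $1$ to $m-1$. Call the $i$-th one \emph{left} if $i\le m/2$, and \emph{right} otherwise. This divides the possible ties into six fixed classes, according to group and side.

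By H\"older's inequality, it suffices to prove that for each class $\mathcal C$ the quantity
\begin{equation}\label{eq.class}
\EE K^{6|J\cap J'\cap\mathcal C|}=\sum_{S\subseteq\mathcal C}(K^6-1)^{|S|}\,\PP(S\subseteq J)^2
\end{equation}
tends to $1$. Reversing the order of the letters turns right positions into left positions and preserves regularity. So we may assume that $\mathcal C$ is a left class.

\emph{Step 3: comparison with Poisson processes.} Let $S\subseteq\mathcal C$ be nonempty, and condition on column $0$. For a family $(z^i)_{i\in S}$ of suffixes, consider the event that, for each $i\in S$, the cards sorted into positions $i$ and $i+1$ both have the suffix $z^i$. The event $S\subseteq J$ is the disjoint union of these events.

Fix one family. To decide whether its event occurs, we only need to compare the suffix of each card of the group with each $z^i$. For this it is enough to know, in each column, how the letter of the card compares with the at most $|S|$ letters that the $z^i$ have in that column. So the letters of each column can be merged into at most $2|S|+1$ colours.

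Now apply Lemma~\ref{lem.compare}\,\textbf{(a)} to each of the $L$ columns, and sum over the families. We find that $\PP(S\subseteq J)$ is at most $9^{L(2|S|+1)}$ times the probability of the same event when the cards of the group receive independent suffixes, each with independent letters distributed according to the proportions of $\beta^1,\dots,\beta^L$.

In this new model the piles are independent. The suffixes in a pile of size $m$ are the leaves that contain $m$ independent uniform points of $[0,m)$. A left tie involves only the $r$ smallest points, with $r\le m/2+1$, so Lemma~\ref{lem.compare}\,\textbf{(b)} applies. Let $S_j$ be the part of $S$ in pile $j$, numbered within that pile. With $C=5\cdot9^{3L}$, we obtain
\[
\PP(S\subseteq J)\le C^{|S|}\prod_j\PP\bigl(S_j\subseteq J_{\beta^0_j}\bigr),
\]
where $j$ runs over the piles of size at least $2$ in the group.

By Lemma~\ref{lem.poisson} with $\lambda=C^2K^6$, the sum \eqref{eq.class} lies between $1$ and
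\[
\prod_j\Bigl(1+\frac{\beta_j^0}{n}\,n^{-b}\Bigr)\le\exp(n^{-b}).
\]
Hence it tends to $1$.
\end{proof}

For the lower bound we need a single test that works for all regular compositions, since the compositions are random and cannot be observed.

\begin{proposition}\label{prop.lower}
Put $M=K-2$. There is a set $\mathcal T\subseteq S_n$ with $\uu(\mathcal T)\to0$ such that $(\UU_{\beta^M}\cdots\UU_{\beta^1})(\mathcal T)\to1$, uniformly over all regular $\beta^1,\dots,\beta^M$.
\end{proposition}

\begin{proof}
We have $nq_{\max}=n^{1-Mb+o(1)}$. If $Mb\le1-b$, then $\mathcal T=\mathcal T_0$ works by \eqref{eq.run}. So assume that $Mb>1-b$. Then $Kb>1$, and \eqref{eq.ab} gives
\begin{equation}\label{eq.case}
2aK=\frac{3+\theta}2,\qquad nq_{\max}\le n^{b+o(1)} .
\end{equation}

\emph{Step 1: the windows.} For each $i$, group the parts of $\beta^i$ according to the dyadic interval $(\pi/2,\pi]$, with $\pi\in\{1,\frac12,\frac14,\dots\}$, that contains their proportion. There are $O(\log n)$ nonempty groups. Let $D_i$ be the first group that contributes most to $\sum_jp_j(\beta^i)^\theta$, and let $\pi_i$ be its value of $\pi$. Then $|D_i|\pi_i^\theta=n^{-2a+o(1)}$ and $|D_i|\pi_i\le2$. Since $\theta\geq3$, it follows that
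\[
n^{-a-o(1)}\le\pi_i\le n^{-b+o(1)},\qquad|D_i|\le n^{a+o(1)} .
\]
Let $k\le M$ be maximal such that $\Pi=\pi_1\cdots\pi_k\ge n^{-1/2+b}$. As $Mb>\frac12$, we have $k<M$ for large $n$. Put $D=D_1\times\cdots\times D_k$ and $\Delta=\lceil n\Pi\rceil$. Then
\begin{equation}\label{eq.Pi}
n^{-1/2+b}\le\Pi\le n^{-1/2+a+b+o(1)},\qquad|D|=n^{-2ak+o(1)}\,\Pi^{-\theta}.
\end{equation}

For $s\in D$, let $x_s$ be the expected number of cards whose first $k$ letters form a word smaller than $s$. For an integer $0\le u\le\Delta$, define
\[
H_u=\{\,i\in[n-1]\ :\ |i-x_s|\le2\Delta+u\text{ for some }s\in D\,\}.
\]
Then $|H_u|\le7\Delta|D|$.

The set $H_u$ is determined by $u$, $k$, the $\pi_i$, and the starting points and sizes of the blocks in $D_1,\dots,D_k$. So, as the $\beta^i$ run over all regular compositions, the nonempty sets $H_u$ form a family $\mathcal H$ with $\log|\mathcal H|\le n^{a+o(1)}$.

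Let $\asc_H(w)$ be the number of ascents of $w$ at positions in $H$. Put $\mathcal T=\mathcal T_0\cup\mathcal T_1$, where
\[
\mathcal T_1=\bigl\{\,w\ :\ \asc_H(w)\ge\tfrac12|H|+n^{3a/4}\sqrt{|H|}\ \text{ for some }H\in\mathcal H\,\bigr\}.
\]
Under $\uu$, the ascents at even positions are independent fair coins, and so are those at odd positions. Hoeffding's inequality gives $\uu(\mathcal T_1)\le2|\mathcal H|\exp(-n^{3a/2}/2)\to0$.

\emph{Step 2: the ties in the windows.} Let $X$ count the pairs of cards with the same word, this word having its first $k$ letters in $D$. By Lemma~\ref{lem.moments}\,\textbf{(b)},
\[
\EE X=n^{2-a(M-k)+o(1)}\,|D|\,\Pi^2 .
\]
Using \eqref{eq.case}, \eqref{eq.Pi} and $0\le\theta-3\le1$, we get
\[
\frac{(\EE X)^2}{\Delta|D|}=n^{3-2aM+o(1)}\,\Pi^{3-\theta}\ge n^{2aK-2aM-a-b-o(1)}\ge n^{2a-o(1)} .
\]
In particular $\EE X\ge n^{a+1/4-o(1)}$, which is much larger than $1+nq_{\max}$. The following three statements hold with high probability.
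\begin{enumerate}
\item[(i)] $X\ge n^{a-o(1)}\sqrt{\Delta|D|}$. This follows from Lemma~\ref{lem.moments}\,\textbf{(b)}.
\item[(ii)] $|J|\le n^{1/2+3a}$. Indeed, $\EE|J|\le n^{2-aM+o(1)}$ and $aM\ge\frac32-2a$.
\item[(iii)] Every card whose first $k$ letters form a word $s\in D$ is sorted into a position within $2\Delta$ of $x_s$.
\end{enumerate}
To see (iii), consider the number of cards whose first $k$ letters form a word smaller than $s$, and the number for which this word is at most $s$. Their means lie in $[x_s,x_s+\Delta]$. Each number changes by at most $2$ when two entries of a column are swapped. By the bounded differences inequality for random permutations \cite{McD89}, each deviates from its mean by $\Delta$ or more with probability at most $2\exp(-\Delta^2/(8kn))$. Since $\Delta\ge n^{1/2+b}$ and $|D|\le2^k/\Pi$, a union bound gives (iii).

\emph{Step 3: counting ascents.} Fix $\gamma$ coming from an array that satisfies (i)--(iii). If $\gamma$ has a part of size at least $\log n$, then $\UU_\gamma(\mathcal T_0)=1$. So assume that all parts are smaller, and let $w$ have law $\UU_\gamma$.

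A tie is always an ascent of $w$. The \emph{boundary} position between two adjacent blocks of sizes $r$ and $r'$ is an ascent with probability $\binom{r+r'}r^{-1}$. With $e(r)=\frac12-\frac1{r+1}$, we have
\[
\frac12-\binom{r+r'}r^{-1}\le e(r)+e(r').
\]
This is an equality if $r=1$. For $r=2$ it reduces to $(r'-1)(r'-2)\ge0$. For $r,r'\ge3$ the right side is at least $\frac12$.

Thus $\EE\asc_H(w)-\frac12|H|$ is at least a sum over the blocks, in which a block of size $r$ receives $\frac12$ for each of its ties in $H$ and $-e(r)$ for each of its boundaries in $H$. A block with all its ties in $H$ receives at least
\[
\frac{r-1}2-2e(r)=(r-1)e(r)\ge\frac{r-1}6 .
\]
Call a block \emph{bad} for $H$ if it has a boundary in $H$ and a tie outside $H$. Bad blocks receive at least $-1$, and all other blocks receive at least $0$.

The ties and boundaries of a block of size $r\geq2$ lie in an interval of length $r$. So the block is bad for $H_u$ for at most $r$ values of $u$. These sizes $r$ add up to at most $2|J|$. By (ii), there is therefore a $u$ for which at most $2|J|/\Delta\le2n^{3a}$ blocks are bad. Take $H=H_u$.

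By (iii), the blocks that contribute to $X$ have all their ties in $H$. For them, $r-1\ge2\binom r2/\log n$. Since $3a<a+\frac14$, statement (i) gives
\[
\EE\asc_H(w)-\tfrac12|H|\ge\frac X{3\log n}-2n^{3a}\ge n^{a-o(1)}\sqrt{|H|} .
\]
The ascent indicators at two boundaries are independent unless the boundaries belong to a common block. So $\operatorname{Var}\asc_H(w)\le|H|$. By Chebyshev's inequality, $\UU_\gamma(\mathcal T_1)\to1$. Lemma~\ref{lem.words} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Necessity was shown in Section~\ref{sec.main}. Assume \eqref{eq.L}. By Lemma~\ref{lem.regular}, for each fixed $M$ we have
\[
\QQ^{M\tau}=\EE\bigl[\UU_{\beta^M}\cdots\UU_{\beta^1}\bigr],
\]
where the $\beta^i$ are independent, and all of them are regular with high probability. For $M=K+4$, Proposition~\ref{prop.upper} and the triangle inequality give $d(M\tau)\to0$. For $M=K-2$, Proposition~\ref{prop.lower} gives $\QQ^{M\tau}(\mathcal T)-\uu(\mathcal T)\to1$. This proves \eqref{eq.goal}. Since $K\tau\sim t_*$ and $K$ can be arbitrarily large, there is cutoff at time $t_*$.
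\end{proof}

\section{Eigenvalues}
\label{sec.evals}

For a partition $\mu$ of $n$, let $\eta_\mu(\alpha)$ be the number of maps $f$ from the indices of $\mu$ to those of $\alpha$ such that $\alpha_j=\sum_{f(i)=j}\mu_i$ for all $j$. By \cite[Corollary 4]{GV26}, left multiplication by $\QQ$ is triangular in the left-to-right minima basis. Its diagonal entry at $w$ is
\[
\Lambda_\mu=\sum_\alpha Q(\alpha)\,\frac{\alpha!}{n!}\,\eta_\mu(\alpha),
\]
where $\mu$ is the partition formed by the gaps between the left-to-right minima of $w$ and $n+1$. Every partition of $n$ occurs in this way.

\begin{corollary}
Suppose that two sequences of shuffles have the same diagonal entries $\Lambda_\mu$, and that one of them has $t_0\to\infty$. Then either both have cutoff, at the same time, or neither has cutoff.
\end{corollary}

\begin{proof}
The number $\eta_\mu(\alpha)$ depends only on the partition $\widetilde\alpha$ obtained by sorting $\alpha$. It vanishes unless $\mu$ refines $\widetilde\alpha$, and it is positive if $\mu=\widetilde\alpha$. So the $\Lambda_\mu$ determine the law of $\widetilde\alpha$. This law determines $t_0$, $t_*$ and condition \eqref{eq.L}.
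\end{proof}

Let $\sigma(t)$ be the probability that $J\ne\varnothing$ after $t$ independent steps of law $Q$. This is the upper bound for $d(t)$ given in \cite{BHR99,BrD98}; see \cite{Nes19} for its relation to separation distance. It is an alternating sum of powers of eigenvalues. Indeed, a permutation of the cards with cycle type $\mu$ preserves all their words with probability $\Lambda_\mu^t$, and summing signs over the permutations that preserve the words gives
\[
1-\sigma(t)=\sum_{w\in S_n}\operatorname{sgn}(w)\,\Lambda_{\operatorname{type}(w)}^t .
\]
For the symmetric riffle shuffle, this bound gives $2\log_2n$ in place of $\frac32\log_2n$. Among shuffles with cutoff, the loss is never greater than this.

\begin{corollary}
If \eqref{eq.L} holds, then $\sigma$ drops from $1$ to $0$ at time $(2+o(1))t_0$. Thus the eigenvalue bound overestimates the mixing time by a factor of at most $\frac43+o(1)$.
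\end{corollary}

\begin{proof}
Consider $M$ regular steps, as in Section~\ref{sec.proof}. If $aM\ge2+a$, then $J=\varnothing$ with high probability by \eqref{eq.coupling}.

Suppose that $aM\le2-2a$. If $Mb\le1-b$, then \eqref{eq.run} shows that $J\ne\varnothing$ with high probability. Otherwise $nq_{\max}\le n^{b+o(1)}$, while the expected number of pairs with equal words is at least $n^{2a-o(1)}$. Then Lemma~\ref{lem.moments}\,\textbf{(b)} gives the same conclusion.

Since $\tau/t_0\to a\le2/K$ and $K$ is arbitrary, the first claim follows. The second follows from $t_*\ge\frac32t_0$.
\end{proof}

A weaker statement holds far beyond the descent algebra. Consider any central real hyperplane arrangement, with a probability distribution on its faces that is not supported in one of its hyperplanes. The associated walk moves a chamber $x$ to the Tits product $Fx$, where $F$ is a random face. Let $\mathsf P$ be its transition matrix and $\pi$ its stationary distribution, and put $d(t)=\max_x\|\mathsf P^t(x,\cdot)-\pi\|$. Let $\sigma(t)$ be the probability that a product of $t$ independent random faces is not a chamber. Brown and Diaconis \cite{BrD98} expressed $\sigma(t)$ through the eigenvalues of $\mathsf P$, and proved that $d(t)\le\sigma(t)$. The following converse adapts an argument of Aldous and Diaconis \cite{AD87} for walks on groups.

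\begin{proposition}\label{prop.arr}
Every such walk satisfies $\sigma(2t)\le2d(t)$.
\end{proposition}

\begin{proof}
A face $F$ and a chamber $y$ satisfy $F(-y)=y$ if and only if $F=y$. Hence
\[
1-\sigma(2t)=\sum_{y,z}\mathsf P^t(-y,z)\,\mathsf P^t(z,y).
\]
For $y,z$ in the support of $\pi$, put $f=\mathsf P^t(-y,z)/\pi(z)$ and $g=\mathsf P^t(z,y)/\pi(y)$. Then $fg\ge1-(1-f)^+-(1-g)^+$. Multiply by $\pi(y)\pi(z)$ and sum. Each of the two subtracted terms contributes at most $d(t)$.
\end{proof}

\section{Questions}

Theorem~\ref{thm.main} finds the mixing time only to first order, and only for the symmetric group. We leave three questions.

\begin{enumerate}
\item[\textbf{1.}] When \eqref{eq.L} holds, what is the width of the cutoff window? Does it depend on the order of the piles, which the eigenvalues do not see?

\item[\textbf{2.}] When \eqref{eq.L} fails, what are the possible limits of the functions $x\mapsto d(xt_0)$? Single steps then have polynomially many piles, and the test of Proposition~\ref{prop.lower} need no longer apply.

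\item[\textbf{3.}] Does Theorem~\ref{thm.main} extend to the descent algebras of types $B$ and $D$? In these types, Proposition~\ref{prop.arr} determines the mixing time up to a factor of $2$.
\end{enumerate}

\end{document}
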